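\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zpr}{\mathbb Z_{p^r}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\sO}{\widetilde O}

\begin{document}

\title{On minimality of convolutional encoders over finite rings and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convolutional codes that are specified by polynomial generators
and have Laurent series as code sequences. For the ring $\Zpr$, Kuijper
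and Pinto proved that a delay-free, reduced and noncatastrophic
$p$-encoder realizes a minimal trellis, and El Oued proved their
conjecture that such an encoder always exists. In this paper we extend
the minimality theorem to all finite groups, and thus to all finite
rings, and we prove its converse. Both results come from a sharp
inequality that also gives the exact number of states wasted through
catastrophicity. We then show that over any finite group a minimal
encoder can be computed from arbitrary generators in deterministic
polynomial time. Over $\Zpr$ we reduce the computation to $2r$ kernel
computations over the field $\Fp$. A $k\times n$ generator matrix of
degree $d$ is thereby turned into a minimal $p$-encoder in
$\sO(r^{\omega+2}\max(k,n)^{\omega}d)$ operations, where $\omega$ is the
exponent of matrix multiplication.
\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of Viterbi decoding depends on the size of a trellis, whereas a
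convolutional code usually comes as a list of polynomial generators. Over
a field the passage from one to the other is classical,
see~\cite{F75,LM96}. The shift register of a polynomial encoder is a
minimal trellis exactly when the encoder is delay-free, row reduced and
noncatastrophic, and any generator matrix can be brought efficiently into
that form. Our aim is to obtain both statements over an arbitrary finite
group.

Let $H$ be a finite group. A \emph{word} is a sequence $c:\Z\to H$ whose
support $\{t: c(t)\ne1\}$ is bounded below. It is \emph{finite} if its
support is finite. Words are multiplied pointwise, and $(zc)(t)=c(t-1)$.
Let $g_1,\dots,g_k$ be words supported in $[0,d]$, where $d\ge1$. The
\emph{convolutional code} $\C$ that they generate consists of all products
\begin{equation}\label{eq:code}
(z^{t_1}g_{j_1})(z^{t_2}g_{j_2})(z^{t_3}g_{j_3})\cdots
\end{equation}
that are finite or have $t_\nu\to+\infty$. If $H=\Zpr^n$ and the $g_j$
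are the rows of a polynomial matrix $G(z)$, then $\C=\Zpr((z))^kG(z)$,
which is the definition used in~\cite{KP09}. Codes over any other finite
ring $R$ are obtained by taking $H=(R^n,+)$ and multiplying the rows of
$G(z)$ by additive generators of $R$.

Forney and Trott~\cite{FT93} showed that a minimal feedforward encoder of
a group code can be assembled from its shortest code sequences. Their
construction takes these sequences as given. Kuijper and
Pinto~\cite{KP09} started instead from a polynomial matrix over $\Zpr$.
Building on~\cite{VSR96,KPP07}, they introduced $p$-encoders, whose
inputs are $p$-adic digits. Their main theorem says that a delay-free,
reduced, noncatastrophic $p$-encoder with row degree sum $\gamma$ yields a
minimal trellis, with $p^\gamma$ states. They conjectured that every code
over $\Zpr$ has such an encoder. This was proved by El Oued~\cite{EO25},
who works with the greatest common divisor of the maximal minors modulo
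$p$ and its irreducible factors. A version of $p$-encoders for finite
chain rings is used in~\cite{AGLR21}. For block codes over finite abelian
groups an efficient trellis construction is given in~\cite{VSR96}.

We go beyond these results in three ways.
\begin{enumerate}
\item We define digit encoders over any finite group. They include all
$p$-encoders. We prove that the three conditions above are necessary and
sufficient for minimality, and that catastrophicity multiplies the number
of states by the index of an explicit subgroup (Theorem~\ref{thm:main}).
\item We compute a minimal digit encoder from arbitrary generators, over
any finite group, in polynomial time (Theorem~\ref{thm:poly}).
\item Over $\Zpr$ we compute a minimal $p$-encoder in time quasi-linear in
the degree, without factoring any polynomial (Theorem~\ref{thm:fast}).
For fixed $r$ and $k=O(n)$ the bound is $\sO(n^\omega d)$, the same as for
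one minimal kernel basis over a field~\cite{ZLS12,LNVZ22}.
\end{enumerate}
We know of no earlier running time bound of either kind. The existence of
minimal encoders is not claimed as new. The construction in
Theorem~\ref{thm:exist} is that of~\cite{FT93}, and we prove it in the
form that we need. Minimality tests for homomorphic trellises can be
found in~\cite{LM96}, but the encoders considered here are in general not
homomorphic.

\section{Preliminaries}\label{sec:prelim}

For a group $X$ of words and an interval $I\subset\Z$, we write $X_I$ for
the normal subgroup of words in $X$ that are supported in $I$. The
\emph{restriction} of a word to $I$ is obtained by replacing its symbols
outside $I$ by $1$. We denote by $\ell$ the number of prime factors of
$|H|$, counted with multiplicity. A chain of subgroups of $H^d$ thus has
at most $d\ell$ proper inclusions.

Let $\mathcal G$ be the group generated by all shifts $z^tg_j$, and let
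$N$ be the normal closure of $g_1,\dots,g_k$ in $\mathcal G$. Conjugation
preserves supports, so the words of $N$ are supported in $[0,d]$. Only
the shifts $z^tg_j$ with $|t|\le d$ can act nontrivially on such words.
In the abelian case $N$ is just the group generated by the $g_j$. Put
\[
B=\{n_0\,(zn_1)\,(z^2n_2)\cdots\;:\;n_t\in N\}.
\]

\begin{lemma}\label{lem:B}
The set $B$ is a closed subgroup of $H^{[0,\infty)}$ in the product
topology, $zB\subset B$, and $\C=\bigcup_{t\in\Z}z^tB$. In particular,
$\C$ is a shift-invariant group.
\end{lemma}
\begin{IEEEproof}
The groups $z^tN$ are normal in $\mathcal G$, so the finite products in
$B$ form a group. This group is dense in $B$, and $B$ is a continuous
image of the compact space $N^{[0,\infty)}$. Hence $B$ is a closed group,
and clearly $zB\subset B$. A product~\eqref{eq:code} with all $t_\nu\ge t$
therefore lies in $z^tB$. Conversely, each element of $z^sN$ is a finite
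product of words $z^{s'}g_j$ with $|s'-s|\le d$. So each element of
$z^tB$ has the form~\eqref{eq:code}.
\end{IEEEproof}

We write $F$ for the group of finite words in $\C$, and we put
\[
U=\{c(0):c\in\C_{[0,\infty)}\},\qquad U_j=\{c(0):c\in\C_{[0,j]}\}.
\]
Then $U_{-1}=\{1\}$, and $U_{j-1}$ is normal in $U_j$.

A \emph{trellis} has, for each $t\in\Z$, a state set $S_t$ containing a
zero state and a set of branches in $S_t\times H\times S_{t+1}$. A
two-sided path is \emph{admissible} if it uses the branch $(0,1,0)$ at all
sufficiently negative times. The trellis \emph{represents} $\C$ if $\C$ is
the set of label sequences of its admissible paths. No algebraic
structure or time invariance is required. We denote by $\sigma(\C)$ the
least value of $\sup_t|S_t|$ among these trellises, and we call a trellis
that attains it \emph{minimal}.

Finally, we recall the terminology for $\Zpr$. Let
$\A_p=\{0,\dots,p-1\}$. Vectors $v_1,\dots,v_\kappa\in\Zpr^n[z]$ form a
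\emph{$p$-basis} if each $pv_i$ is a combination of
$v_{i+1},\dots,v_\kappa$ with coefficients in $\A_p[z]$, and no nontrivial
combination of all the $v_i$ with such coefficients is zero. Every
element of their $\Zpr[z]$-span is then a unique combination of this
kind~\cite{KPP07}. The matrix $E(z)$ with these rows is a
\emph{$p$-encoder} for $\C$ if $\C$ is the set of all $uE(z)$, where the
entries of $u$ are Laurent series with coefficients in
$\A_p$~\cite{KP09}.

\section{Minimal trellis construction from a digit encoder}\label{sec:main}

We begin with the encoders. Let $\A_1,\dots,\A_\kappa$ be finite sets of
\emph{digits}, each containing a digit $0$ and at least one other. Let
$e_i$ be a map from $\A_i$ to the finite words supported in $[0,\infty)$,
with $e_i(0)=1$. We call $e_i$ the $i$th \emph{row}. An \emph{input} is a
family $u=(u_i(t))$ with $u_i(t)\in\A_i$ that vanishes for all
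sufficiently negative $t$. Its output is
\begin{equation}\label{eq:enc}
E(u)=\prod_{t\in\Z}\;\prod_{i=1}^{\kappa}z^te_i(u_i(t)),
\end{equation}
where the factors are ordered by increasing $t$ and then by increasing
$i$.

\begin{definition}\label{def:enc}
The map $E$ is a \textbf{digit encoder} for $\C$ if it maps the inputs
onto $\C$ and maps the inputs of finite support injectively onto a
subgroup $M_E$ of $F$. The \textbf{degree} $\delta_i$ of the $i$th row is
the last time at which some $e_i(a)$ is nontrivial. The encoder is
\begin{itemize}
\item \textbf{delay-free} if $u$ is supported in $[s,\infty)$ whenever
$E(u)$ is;
\item \textbf{reduced} if, whenever $u$ is finite and $E(u)$ is supported
in $(-\infty,T]$, we have $u_i(t)=0$ for $t+\delta_i>T$;
\item \textbf{noncatastrophic} if $u$ is finite whenever $E(u)$ is.
\end{itemize}
\end{definition}

Every $p$-encoder is a digit encoder, with $e_i(a)=av_i$, and $M_E$ is the
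$\Zpr[z,z^{-1}]$-span of its rows. Inspecting the first and last
coefficients of $uE(z)$ shows the following. A $p$-encoder is delay-free
exactly when no nontrivial $\A_p$-combination of the $v_i(0)$ vanishes. It
is reduced exactly when the same holds for the leading coefficient vectors
of the $v_i$. So our three conditions are the ones used in~\cite{KP09}.

\begin{definition}
The \textbf{controller canonical trellis} of $E$ has as its state at time
$t$ the digits $u_i(t-j)$, $1\le j\le\delta_i$, $1\le i\le\kappa$. A state
and the current digits $u_i(t)$ determine a branch with label $E(u)(t)$.
This trellis represents $\C$, and its number of states is
\[
\sigma(E)=\prod_{i=1}^\kappa|\A_i|^{\delta_i}.
\]
\end{definition}

Short code sequences may require inputs to the $g_j$ that start long
before them or never end. The next lemma finds all of them by two
recursions on words supported in $[0,d]$. These recursions are group
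versions of the Wong sequences of a matrix pencil~\cite{W74}.

\begin{lemma}\label{lem:PQ}
Let $P_0=\{1\}$, and let $Q_0$ be the restriction to $[0,d)$ of
$N(zN)\cdots(z^{d-1}N)$. Define
\[
P_{h+1}=z^{-1}\big((P_hN)_{[1,d]}\big),\qquad
Q_{h+1}=(N\,zQ_h)_{[0,d)} .
\]
All these sets, including $P_hN$ and $N\,zQ_h$, are groups. Both sequences
are constant for $h\ge d\ell$. Their limits $P$ and $Q$ satisfy
\[
\C_{[0,d]}=P\,N\,zQ,\qquad \C_{[0,d)}=PQ,\qquad U=U_d .
\]
\end{lemma}
\begin{IEEEproof}
Let $W_h=(z^{-h}N)\cdots(z^{-1}N)$, with $W_0=\{1\}$. This is a group of
words supported in $[-h,d)$. We claim that $P_h=(W_h)_{[0,d)}$. If
$a\in W_h$ and $n\in N$, then $an$ is trivial at negative times exactly
when $a$ is. So the claim for $h$ gives $P_hN=(W_hN)_{[0,d]}$, which is a
group. Since $W_{h+1}=z^{-1}(W_hN)$, the claim for $h+1$ follows.

Next we claim that $Q_h$ consists of the restrictions to $[0,d)$ of the
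words $b\in B$ that are trivial on $[d,d+h)$. This is clear for $h=0$.
Write $b=n\,zb'$ with $n\in N$ and $b'\in B$. Then $b$ is trivial on
$(d,d+h]$ exactly when $b'$ is trivial on $[d,d+h)$. So the claim for $h$
shows that the restrictions to $[0,d]$ of such words $b$ form the group
$N\,zQ_h$. Imposing $b(d)=1$ gives the claim for $h+1$.

Thus $(P_h)$ increases and $(Q_h)$ decreases in $H^{[0,d)}$. By the
recursions, each sequence is constant after its first repetition, hence
for $h\ge d\ell$. Since $B$ is closed, $Q=\bigcap_hQ_h=B_{[0,d)}$. In
particular $P,Q\subset\C$.

By Lemma~\ref{lem:B}, every $c\in\C$ is of the form $a\,n\,zb$, with
$a\in W_h$ for some $h$, $n\in N$ and $b\in B$. At negative times only $a$
contributes, and at times after $d$ only $zb$ does. So $c\in\C_{[0,d]}$
exactly when $a\in P$ and $b\in Q$. The same argument applied to $c=ab$
gives $\C_{[0,d)}=PQ$. Finally, if $c\in\C_{[0,\infty)}$, then
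$an\in PN\subset\C_{[0,d]}$ and $(an)(0)=c(0)$.
\end{IEEEproof}

The bound $d\ell$ cannot be lowered. Over $\Zpr$ take $G(z)=z^dI+J$, where
$J$ is the companion matrix of $x^n-p$. Here $\ell=rn$,
$J^{\ell-1}\ne0=J^\ell$, and
$G(z)^{-1}=\sum_{j<\ell}(-J)^jz^{-d(j+1)}$. A constant word $v$ with
$vJ^{\ell-1}\neq0$ then lies in $P_{d\ell}$ but not in $P_{d\ell-1}$.

We say that an input $u$ \emph{fits} in an interval $I$ if
$[t,t+\delta_i]\subset I$ whenever $u_i(t)\ne0$.

\begin{theorem}[after~\cite{FT93}]\label{thm:exist}
Let $U=V_1\supsetneq\dots\supsetneq V_{\kappa+1}=\{1\}$ be a chain of
subgroups that has every $U_j$ among its members. Let $\delta_i$ be the
least $j$ with $V_i\subset U_j$. Choose words $e_i(a)\in\C_{[0,\delta_i]}$,
$a\in\A_i$, with $e_i(0)=1$, whose symbols at time $0$ form a transversal
of the left cosets of $V_{i+1}$ in $V_i$. Then $E$ is a delay-free,
reduced and noncatastrophic digit encoder for $\C$, with row degrees
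$\delta_i$. Moreover,
\begin{equation}\label{eq:count}
|\C_{[0,T)}|=|U|^T/\sigma(E)\qquad\text{for }T\ge d,
\end{equation}
and the words of $\C_{[0,\infty)}$ have exactly $|U|^T$ restrictions to
$[0,T)$.
\end{theorem}
\begin{IEEEproof}
We have $d\ge\delta_1\ge\dots\ge\delta_\kappa$ and
$U_{\delta_i-1}\subset V_{i+1}$. So for $a\neq0$ the word $e_i(a)$ is
nontrivial at time $\delta_i$, and the $i$th row has degree $\delta_i$.
If $u$ is supported in $[s,\infty)$, then by Lemma~\ref{lem:PQ} all
factors of~\eqref{eq:enc} lie in the closed group $z^{s-d\ell}B$. Hence
$E(u)\in\C$.

Every element of $V_i$ is uniquely a product of the symbols at time $0$ of
words $e_i(a_i),\dots,e_\kappa(a_\kappa)$. Two inputs that first differ at
time $t$ therefore give outputs that first differ at time $t$. Now let
$c\in\C_{[s,\infty)}$. As $c(s)\in U$, there are unique digits $a_i$ for
which
\[
c'=\Big(z^s\prod_ie_i(a_i)\Big)^{-1}c
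\]
lies in $\C_{[s+1,\infty)}$. Repeating this step produces an input
supported in $[s,\infty)$ with output $c$. So $E$ is bijective and
delay-free, and the number of restrictions is as stated.

If $c\in\C_{[s,T]}$, then $c(s)\in U_{T-s}$. Hence $a_i=0$ whenever
$\delta_i>T-s$, and $c'\in\C_{[s+1,T]}$. Thus $\C_{[s,T]}$ is exactly the
image of the inputs that fit in $[s,T]$. It follows that $M_E=F$ and that
$E$ is reduced and noncatastrophic. For $T\ge d$ there are
$\prod_i|\A_i|^{T-\delta_i}$ inputs that fit in $[0,T)$, which
gives~\eqref{eq:count}.
\end{IEEEproof}

Over a finite ring $R$, commutative or not, this encoder can be taken to
be a polynomial matrix. Suppose that $\C$ is a left $R$-module, and let
$(V_i)$ be a composition series of $R$-modules through the $U_j$. Pick
$v_i\in\C_{[0,\delta_i]}$ with $v_i(0)\in V_i\setminus V_{i+1}$. Put
$I_i=\{\rho\in R:\rho v_i(0)\in V_{i+1}\}$, let $\A_i\ni0$ be a
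transversal of $R/I_i$, and set $e_i(a)=av_i$. For $\rho\in I_i$, the
input of $\rho v_i$ uses only rows after the $i$th. At time $0$ this is
because $\rho v_i(0)\in V_{i+1}$, and at later times it is because the
input fits in $[0,\delta_i]$. For $R=\Zpr$ and $\A_i=\A_p$ the rows are
therefore a $p$-basis, and we obtain a \emph{minimal $p$-encoder} in the
sense of~\cite{KP09}. This recovers the existence theorem of~\cite{EO25}.

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\C$ be a convolutional code over a finite group, and let $E$ be any
digit encoder for $\C$.
\begin{enumerate}
\item The index $[F:M_E]$ is finite, and
\begin{equation}\label{eq:main}
\sigma(E)\;\ge\;[F:M_E]\,\sigma(\C).
\end{equation}
Equality holds if and only if $E$ is delay-free and reduced.
\item The controller canonical trellis of $E$ is minimal if and only if
$E$ is delay-free, reduced and noncatastrophic. In that case no trellis
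representing $\C$ has fewer states or fewer branches at any time.
\item The minimum number of states is $\sigma(\C)=|U|^d/|PQ|$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendices~\ref{app:lower} and~\ref{app:main}.
\end{IEEEproof}

The main theorem of~\cite{KP09} is the ``if'' part of the second
statement for $p$-encoders. The first statement gives a version of it
that does not assume noncatastrophicity.

\begin{corollary}
Let $E(z)$ be a delay-free reduced $p$-encoder for a code $\C$ over
$\Zpr$, with row degree sum $\gamma$. Then
$\sigma(\C)=p^{\gamma}/[F:M_E]$.
\end{corollary}

We call a digit encoder \emph{minimal} if its controller canonical trellis
is minimal. The next two theorems show that such an encoder can be found
quickly, although $H$ and the trellis may be exponentially large in terms
of the input.

\begin{theorem}\label{thm:poly}
Let $H$ be a group of permutations of $q$ points, and let $g_1,\dots,g_k$
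be given as lists of permutations. Then $\sigma(\C)$ and the tables
$e_i(a)$ of a minimal digit encoder with all $|\A_i|\le q$ can be computed
deterministically in time polynomial in $q$, $k$ and $d$.
\end{theorem}
\begin{IEEEproof}
Words supported in $[0,d]$ are permutations of $q(d+1)$ points. For a
permutation group given by generators, the following can be computed in
deterministic polynomial time~\cite{FHL80,S03}: its order, membership, a
generating set of size polynomial in the degree, normal closures,
pointwise stabilizers with coset representatives along a stabilizer chain,
and preimages under restriction to an invariant set.

The group $N$ is the normal closure of the $g_j$ in the group generated by
the restrictions to $[0,d]$ of the $z^tg_j$, $|t|\le d$. Passing from $X$
to $X_I$ is a pointwise stabilizer computation. Since $\ell\le\log_2q!$,
Lemma~\ref{lem:PQ} gives $P$, $Q$ and $\C_{[0,d]}$ in polynomial time. From
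these we obtain $\sigma(\C)$ and all $\C_{[0,j]}$ and $U_j$, $j\le d$.

Between $U_j$ and its normal subgroup $U_{j-1}$ insert the groups
$U_j^{(h)}U_{j-1}$, $0\le h\le q$, where $U_j^{(h)}$ is the subgroup of
$U_j$ fixing the first $h$ points. Delete repetitions. Consecutive indices
are at most $q$, and transversals can be picked from those of the
stabilizer chain by membership tests. Lift their elements to $\C_{[0,j]}$.
The resulting encoder is minimal by Theorems~\ref{thm:exist}
and~\ref{thm:main}.
\end{IEEEproof}

For codes of length $n$ over a group $H_0$ given by its multiplication
table, we may take $H=H_0^n$ and $q=n|H_0|$.

For $\Zpr$ we can do much better. Let $\omega>2$ be such that $m\times m$
matrices over commutative rings can be multiplied in $O(m^\omega)$
operations. We count arithmetic operations, including extended gcds, on
integers bounded by $p^r$. The notation $\sO$ hides logarithmic factors.

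\begin{theorem}\label{thm:fast}
Let $G(z)\in\Zpr^{k\times n}[z]$ be any matrix of degree at most $d$, and
let $m=\max(k,n)$. A minimal $p$-encoder for the code generated by $G(z)$
can be computed deterministically in
\[
\sO(r^{\omega+2}m^\omega d)
\]
operations.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fast}.
\end{IEEEproof}

A code over a finite abelian group is the direct sum of its primary
components, and each component embeds in some $\Zpr^n((z))$. Merging the
rows of their minimal $p$-encoders in order of degree gives an encoder as
in Theorem~\ref{thm:exist}. So a bound quasi-linear in $d$ holds over
every finite abelian group, and in particular over every finite ring.

We close the section with three examples.

\begin{example}
Over $\Z_4$, let $g=[\,1+z\;\;\;1+3z\,]$. The rows $g,2g$ form a
delay-free reduced $2$-encoder with $4$ states. The group $F/M_E$ has
order $2$ and is generated by $[\,2\;\;2\,]$. So $\sigma(\C)=2$, in
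agreement with~\cite[Sect.~IV]{KP09}.
\end{example}

\begin{example}
The ring $R=\mathbb F_2[x,y]/(x,y)^2$ is not a chain ring. The shift
register of $g=[\,1+x+z\;\;\;1+y+z\,]$ has $8$ states. We have
$xg=(1+z)[\,x\;\;x\,]$, and similarly for $y$. Thus the rows $g$,
$[\,x\;\;x\,]$, $[\,y\;\;y\,]$ with binary digits encode the same code.
Their constant coefficients are independent over $\mathbb F_2$, and so are
their leading coefficients. The two coordinates of an output differ by
$u_1(x+y)$, so a finite output forces first $u_1$ and then $u_2,u_3$ to be
finite. This encoder is therefore minimal, with $2$ states.
\end{example}

\begin{example}
Let $H$ be the dihedral group of order $8$, generated by involutions $a$
and $b$, with central element $\zeta=(ab)^2$. Let $g$ have the symbols
$a,ab,b$ at times $0,1,2$. Then $g^2=z\zeta$, and modulo the centre $g$
becomes the binary vector $(1+z)[\,1\;\;z\,]$. So $\C$ is the preimage of
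the binary code generated by $[\,1\;\;z\,]$. The rows $g,\zeta$ with
binary exponents as digits form a delay-free reduced encoder with $4$
states and $[F:M_E]=2$. Replacing $g$ by the word with symbols $a,b$ gives
a minimal encoder with $2$ states.
\end{example}

\section{Conclusions}

The field criterion for minimality of a feedforward encoder holds, in both
directions, over every finite group once the inputs are allowed to be
digits. For a delay-free reduced encoder, the excess in the number of
states is exactly the index of the finitely encoded words among all finite
code sequences. A minimal encoder can always be computed from the
generators in polynomial time.

Over $\Zpr$ the running time is linear in the degree up to logarithmic
factors, as is the size of the input. We do not claim that the exponent of
$r$ is optimal. For nonabelian groups we have only a polynomial bound, and
we do not know whether quasi-linear time is possible there.

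\appendices

\section{}\label{app:lower}

Here we give a lower bound for arbitrary trellises. It is a counting form
of the canonical state space argument of~\cite{Wil88,FT93}. Fix an encoder
$E_0$ as in Theorem~\ref{thm:exist}, and put $\sigma=\sigma(E_0)$ and
$K=|U|$.

\begin{lemma}\label{lem:lower}
A trellis that represents $\C$ has at least $\sigma$ states and at least
$K\sigma$ branches at every time. Consequently $\sigma(\C)=\sigma$.
\end{lemma}
\begin{IEEEproof}
By shift invariance it suffices to consider time $0$. Let $T\ge d$, and
choose an admissible path for each word of $\C_{[-T,T]}$. Suppose that the
paths of $c$ and $c'$ have the same state at time $0$. Splicing them gives
a word $c''\in\C$ that agrees with $c$ at negative times and with $c'$ at
the other times. Hence
\[
c^{-1}c'=(c^{-1}c'')(c''^{-1}c')\in\C_{[0,T]}\,\C_{[-T,0)} .
\]
By~\eqref{eq:count}, this subgroup of $\C_{[-T,T]}$ has index
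\[
\frac{K^{2T+1}/\sigma}{(K^{T+1}/\sigma)(K^T/\sigma)}=\sigma .
\]
So there are at least $\sigma$ states. If the two paths share their branch
at time $0$, then also $c(0)=c'(0)$. In that case
$c^{-1}c'\in\C_{[1,T]}\C_{[-T,0)}$, a subgroup of index $K\sigma$. Finally,
the trellis of $E_0$ has $\sigma$ states.
\end{IEEEproof}

\section{}\label{app:main}

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
We keep the notation $K=|U|$ and $\sigma=\sigma(\C)$. The third statement
follows from~\eqref{eq:count} with $T=d$ and from Lemma~\ref{lem:PQ}. Now
let $E$ be any digit encoder. Put $M=M_E$, $K_E=\prod_i|\A_i|$ and
$\delta=\max_i\delta_i$, and let $T\ge\max(d,\delta)$.

There are $K_E^T/\sigma(E)$ inputs that fit in $[0,T)$, and they have
distinct outputs in $M_{[0,T)}$. Thus
\begin{equation}\label{eq:sandwich}
K_E^T/\sigma(E)\le|M_{[0,T)}|\le|\C_{[0,T)}|=K^T/\sigma .
\end{equation}
Letting $T\to\infty$ gives $K_E\le K$. On the other hand, the restriction
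of $E(u)$ to $[0,T)$ depends only on the digits at times in $[-\delta,T)$.
By Theorem~\ref{thm:exist}, $K^T\le K_E^{T+\delta}$. Hence $K_E=K$.

By~\eqref{eq:sandwich}, the index of $M_{[0,T)}$ in $\C_{[0,T)}$ is at
most $\sigma(E)/\sigma$. It is also at most $[F:M]$. Since $F$ and $M$ are
shift-invariant, any finitely many words of $F$ in distinct cosets of $M$
can be shifted together into $[0,T)$ for all large $T$. So $[F:M]$ is
finite and equals $[\C_{[0,T)}:M_{[0,T)}]$ for large $T$. For such $T$ we
get
\[
\frac{\sigma(E)}{[F:M]\,\sigma}=\frac{|M_{[0,T)}|}{K^T/\sigma(E)}\ge1 .
\]
This is~\eqref{eq:main}. Equality holds exactly when
\begin{itemize}
\item[$(*)$] for all large $T$, every finite input whose output is
supported in $[0,T)$ fits in $[0,T)$.
\end{itemize}
A delay-free reduced encoder clearly satisfies $(*)$. Conversely, assume
$(*)$. By shifting we see that $E$ is reduced and that the delay-free
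condition holds for finite inputs. Let $u$ be any input whose first
nonzero digit occurs at time $s$. The symbol $E(u)(s)$ is unchanged if all
digits after time $s$ are replaced by $0$, so it is nontrivial. Thus $E$
is delay-free, and the first statement is proved.

We turn to the second statement. If $E$ is noncatastrophic, then $M=F$. So
the three conditions together give $\sigma(E)=\sigma$. Conversely, let
$\sigma(E)=\sigma$. By the first statement, $M=F$ and $E$ is delay-free
and reduced. In particular, $E$ maps the inputs supported in $[0,\infty)$
onto $\C_{[0,\infty)}$. The $K^T$ restrictions of these inputs to $[0,T)$
are then mapped onto the $K^T$ restrictions of the outputs, and so they
are mapped bijectively. As this holds for all $T$ and after any shift, $E$
is injective on all inputs. Every finite code sequence has a finite input,
since $M=F$, and this is now its only input. So $E$ is noncatastrophic.

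A minimal trellis of this kind has $\sigma$ states and at most
$K_E\sigma=K\sigma$ branches per section. By Lemma~\ref{lem:lower},
neither number can be lowered at any time.\hfill$\Box$

\section{}\label{app:fast}

In this appendix $R=\Zpr$. As in the field case~\cite{F75}, we obtain the
polynomial code sequences as the dual of the dual. The new step is to
compute kernels over $R[z]$ one power of $p$ at a time, with control of
the degrees. The cutting of long polynomials into pieces is a standard
device over fields, see e.g.~\cite{ZLS12}. We use three known algorithms.

\smallskip\noindent(A)~Two $b\times b$ matrices of degree at most $D$ over
$R[z]$ can be multiplied in $\sO(b^\omega D)$ operations~\cite{CK91}.

\smallskip\noindent(B)~Let $\Psi$ be a matrix over $\Fp[z]$, of any rank,
with at most $b$ rows and columns. Let $s_i\geq0$ bound the degree of its
$i$th row, and suppose that $\sum_i s_i=O(bD)$ with $D\geq1$. Define the
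$s$-degree of a row vector by $\deg_sa=\max_i(\deg a_i+s_i)$. In
$\sO(b^\omega D)$ operations one can compute a basis $(Y_l)$ of the left
kernel of $\Psi$ such that $\sum_l\deg_sY_l\le\sum_is_i$ and
\[
\deg_s\sum_lf_lY_l=\max_l(\deg f_l+\deg_sY_l)
\]
for all $f_l\in\Fp[z]$. See~\cite{ZLS12} and, for arbitrary
rank,~\cite{LNVZ22}.

\smallskip\noindent(C)~The Howell form of a $b\times b$ matrix over $R$
can be computed in $O(b^\omega)$ operations~\cite{SM98}. It is an echelon
generating set of the row span with the following property: for each $j$,
its rows that vanish in the first $j$ columns generate all vectors of the
span that do so.

\smallskip
To \emph{sift} a list of vectors in $R^m$ is to discard each vector that
lies in the span of its predecessors. At most $rm$ vectors survive. A list
of $O(rm)$ vectors can be sifted in $O((rm)^\omega)$ operations. Indeed,
append to the matrix of the list an identity matrix with its columns
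reversed, and apply (C). The $i$th vector is to be discarded exactly when
the appended column belonging to it carries a unit pivot.

Let $\X$ be a submodule of $R[z]^\mu$, and let $\X_{\le T}$ be the set of
its elements of degree at most $T$. We call nonzero vectors $x_i\in\X$ a
\emph{predictable set} for $\X$ if every $x\in\X$ can be written as
$\sum_ia_ix_i$ with $\deg a_i+\deg x_i\le\deg x$. Let
$\Lambda_j\subset R^\mu$ be the module of coefficients of $z^j$ in
$\X_{\le j}$. These modules increase with $j$. By induction on the degree,
the $x_i$ are a predictable set exactly when, for each $j$, the leading
coefficients of those of degree at most $j$ generate $\Lambda_j$. Put
\[
\lambda(\X)=\max_j\log_p|\Lambda_j|,\quad
\Gamma(\X)=\sum_{j\ge0}\big(\lambda(\X)-\log_p|\Lambda_j|\big).
\]
Since $|\X_{\le T}|=\prod_{j\le T}|\Lambda_j|$, we have for large $T$
\begin{equation}\label{eq:hilb}
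\log_p|\X_{\le T}|=(T+1)\lambda(\X)-\Gamma(\X).
\end{equation}

To \emph{prune} a predictable set, sort it by increasing degree and sift
the leading coefficients. The result is again a predictable set, with at
most $r\mu$ elements. At most $\lambda(\X)-\log_p|\Lambda_j|$ of these have
degree greater than $j$, so their degrees sum to at most $\Gamma(\X)$.

\begin{lemma}\label{lem:deg}
Let $\Phi$ be a matrix over $R[z]$ with $\mu$ rows and degree at most $D$.
For $0\le j\le r$ let $\X_j=\{x\in R[z]^\mu:x\Phi\equiv0\bmod p^j\}$. Then
$\Gamma(\X_j)\le r\mu D$.
\end{lemma}
\begin{IEEEproof}
Let $\I$ be the image of the map $x\mapsto x\Phi\bmod p^j$, and let $J_T$
be the image of the vectors of degree at most $T$. The notions above also
apply to $\I$. Choose preimages of a finite predictable set for $\I$, and
let $c$ bound their degrees. Then
$\I_{\le T-c}\subset J_T\subset\I_{\le T+D}$. Moreover,
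\[
(T+1)r\mu=\log_p|(\X_j)_{\le T}|+\log_p|J_T| .
\]
Comparing growth rates by~\eqref{eq:hilb} gives
$\lambda(\X_j)+\lambda(\I)=r\mu$. Now substitute~\eqref{eq:hilb} for
$\X_j$ and use $\log_p|J_T|\le(T+D+1)\lambda(\I)$. We obtain
$\Gamma(\X_j)\le D\lambda(\I)\le r\mu D$.
\end{IEEEproof}

\begin{lemma}\label{lem:ker}
Let $\Phi$ be a matrix over $R[z]$ with at most $m$ rows, at most $rm$
columns and degree at most $D$, where $D\ge1$. A predictable set for its
left kernel, with at most $rm$ elements and degree sum at most $rmD$, can
be computed with $r$ calls to (B) and $\sO(r^{\omega+1}m^\omega D)$
operations in all.
\end{lemma}
\begin{IEEEproof}
We compute pruned predictable sets for $\X_0,\dots,\X_r$ in turn, starting
from the unit vectors. The last of these modules is the kernel. Let $j<r$,
and let $X$ be the matrix whose rows are the set found for $\X_j$. It has
at most $rm$ rows, and by Lemma~\ref{lem:deg} their degrees $w_i$ sum to at
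most $rmD$. Apply (B) to
\[
\Psi=p^{-j}X\Phi\bmod p,\qquad s_i=w_i+D .
\]
Lift the resulting basis to a matrix $Y$ with coefficients in $\A_p$, and
write $\deg_sY_l=y_l+D$. Then
\begin{equation}\label{eq:Y}
\deg Y_{li}\le y_l-w_i,\qquad
\sum_l(y_l+D)\le\sum_i(w_i+D)\le2rmD .
\end{equation}

We claim that the nonzero rows of $YX$ and $pX$ are a predictable set for
$\X_{j+1}$. They lie in $\X_{j+1}$, and $\deg Y_lX\le y_l$. Let
$x\in\X_{j+1}$ have degree $T$. Write $x=aX$ with $\deg a_i\le T-w_i$.
Then $a\bmod p$ is in the left kernel of $\Psi$. By (B) we have
$a=fY+pa'$ with $\deg f_l\le T-y_l$, and by~\eqref{eq:Y} we may take
$\deg a'_i\le T-w_i$. The identity $x=f(YX)+a'(pX)$ proves the claim.
Pruning completes the step.

It remains to show that one step costs $\sO((rm)^\omega D)$. This holds
for the call to (B) and for the pruning. To form $X\Phi$, cut each row of
$X$ into pieces of degree less than $D$. There are at most $2rm$ pieces,
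and (A) applies.

To form $YX$, put row $l$ of $Y$ in class $\alpha$ if
$2^\alpha D\le y_l+D<2^{\alpha+1}D$. Classify the rows of $X$ in the same
way by $w_i+D$. By~\eqref{eq:Y}, class $\alpha$ has at most $2rm/2^\alpha$
members in either matrix. Also by~\eqref{eq:Y}, the block of $Y$ with rows
of class $\alpha$ and columns of class $\beta$ is zero unless
$\beta\le\alpha$. Cut the rows of this block into $2^{\alpha-\beta+1}$
pieces of degree less than $2^\beta D$. This gives a matrix with
$O(rm/2^\beta)$ rows and columns. Its product with the rows of $X$ of
class $\beta$ takes $O(2^\beta)$ square products of that dimension and of
degree $O(2^\beta D)$. By (A) the cost is
\[
\sO\big(2^\beta(rm/2^\beta)^\omega\,2^\beta D\big)
\subset\sO((rm)^\omega D).
\]
There are only $O(\log^2(2rm))$ blocks.
\end{IEEEproof}

The next lemma is the usual duality over a chain ring.

\begin{lemma}\label{lem:dual}
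A vector $v\in R[z]^n$ lies in $\C=R((z))^kG$ if and only if $vf^\top=0$
for all $f\in R[z]^n$ with $fG^\top=0$.
\end{lemma}
\begin{IEEEproof}
Necessity is clear. A polynomial that is nonzero modulo $p$ is invertible
in $R((z))$, because $p$ is nilpotent. The fractions with such
denominators form a subring in which every element is a unit times a power
of $p$. Gaussian elimination over this subring gives $G=S_1\Delta S_2$,
with $S_1,S_2$ invertible and $\Delta$ diagonal with entries $p^{a_i}$,
$0\le a_i\le r$. Put $a_i=r$ for $k<i\le n$. Let $f_i^\top$ be $p^{r-a_i}$
times the $i$th column of $S_2^{-1}$, with denominators cleared. Then
$Gf_i^\top=0$. If $vf_i^\top=0$ for all $i$, then the $i$th entry of
$vS_2^{-1}$ is divisible by $p^{a_i}$ for all $i$. This means that
$v\in\C$.
\end{IEEEproof}

\noindent\textbf{Proof of Theorem~\ref{thm:fast}:}
Apply Lemma~\ref{lem:ker} to $G^\top$ with $D=d$. We obtain at most $rm$
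vectors $f_l$, with degree sum at most $rmd$. By Lemma~\ref{lem:dual},
\[
\C\cap R[z]^n=\{v\in R[z]^n: vf_l^\top=0\text{ for all }l\}.
\]

The $f_l$ may have large degrees, so we rewrite these equations. Put
$D=rd$ and $q_l=\lfloor\deg f_l/D\rfloor$, so that $\sum_lq_l\le m$. Write
$f_l^\top=\sum_{j=0}^{q_l}z^{jD}f_{l,j}$ with $\deg f_{l,j}<D$. Introduce
polynomial unknowns $\eta_{l,1},\dots,\eta_{l,q_l}$, put
$\eta_{l,0}=\eta_{l,q_l+1}=0$, and consider the system
\begin{equation}\label{eq:carry}
vf_{l,j}+\eta_{l,j}=z^D\eta_{l,j+1},\qquad 0\le j\le q_l .
\end{equation}
Multiplying by $z^{jD}$ and summing over $j$ gives $vf_l^\top=0$.
Conversely, if $vf_l^\top=0$, then~\eqref{eq:carry} has the unique
solution
\[
\eta_{l,j}=-\sum_{i\ge j}z^{(i-j)D}vf_{l,i}
=\sum_{i<j}z^{(i-j)D}vf_{l,i} .
\]
The first expression shows that this is a polynomial, and the second that
its degree is at most $\deg v$. So $(v,\eta)\mapsto v$ is a
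degree-preserving isomorphism from the solution module
of~\eqref{eq:carry} onto $\C\cap R[z]^n$. The system has at most $2m$
unknowns, at most $2rm$ equations and degree at most $D$. A second
application of Lemma~\ref{lem:ker} therefore gives a predictable set
$x_1,\dots,x_b$ for $\C\cap R[z]^n$, with $b\le2rm$, in
$\sO(r^{\omega+2}m^\omega d)$ operations.

Sort the $x_i$ by increasing degree. By predictability, $U_j$ is generated
by the $x_i(0)$ with $\deg x_i\le j$. Sift the constant coefficients of the
list
\[
p^{r-1}x_1,\dots,px_1,x_1,\;p^{r-1}x_2,\dots,x_2,\;\dots,\;x_b .
\]
This can be done in $O(r)$ batches of $rm$ vectors, each preceded by the
survivors so far, at a cost of $O(r(rm)^\omega)$. The constant coefficient
of each survivor enlarges the span by a factor of exactly $p$, since $p$
times it lies in the span of its predecessors. The successive spans are
therefore a composition series of $U$ through all the $U_j$. A survivor
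that is a multiple of some $x_i$ of degree $j$ lies in $\C_{[0,j]}$, and
its constant coefficient lies in $U_j\setminus U_{j-1}$.

Taken in reverse order, the survivors are thus rows
$v_1,\dots,v_\kappa$ as in Theorem~\ref{thm:exist} and the paragraph that
follows it. They form a minimal $p$-encoder for $\C$.\hfill$\Box$

\end{document}
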